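\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm,paralist,a4}
\usepackage[T1]{fontenc}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Pe}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\sm}{{\,\smallsetminus\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{\bf On the uniqueness of the notion of tameness\\ in arithmetic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\em Abstract:} We show that every tame covering of a quasi-projective scheme over $\Z$ is a base change of a covering which is tamely ramified along a normal crossing divisor on a regular projective arithmetic scheme. Resolution of singularities is not assumed. It follows that curve-tameness is the only notion of tameness which is stable under base change and agrees with that of Grothendieck and Murre.
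\end{quote}

\section{Introduction}

Let $\Sch(\Z)$ be the category of separated schemes of finite type over $\Z$. By a {\em good pair} we mean a regular projective $\Z$-scheme $\bar U$ together with a normal crossing divisor (NCD) $D$ on it. We call an \'etale covering of $U=\bar U\sm D$ {\em classically tame} if it is tamely ramified at the generic points of $D$. These are the coverings studied in \cite{sga1,G-M}.

A regular scheme $X\in\Sch(\Z)$ is not known to be the complement of $D$ in a good pair. If one wants a notion of tameness for an \'etale covering $Y\to X$ which is stable under base change, there are two extreme ways to proceed. One can test with morphisms into $X$, or with morphisms out of $X$:

\medskip
\begin{compactdesc}
\item[curve-tameness:] the base change to every regular curve $C\to X$ in $\Sch(\Z)$ is classically tame.
\item[induced tameness:] $Y\to X$ is itself a base change of a classically tame covering.
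\end{compactdesc}

\medskip\noindent
The first notion, due to Wiesend \cite{Wi}, is the largest possible one, and the second is the smallest. Kerz and Schmidt \cite{KS} proved that curve-tameness can be tested on divisors or on Parshin chains. H\"ubner and Temkin \cite{HT} recently proved that it is equivalent to tameness at all valuations, and to numerical tameness on some, possibly singular, compactification. These results leave open whether every curve-tame covering comes from the classical theory. We show that it does.

We use the word {\em tame} for the definition by valuations recalled in Section~\ref{valsec}. It makes sense for singular $X$, and for regular $X$ it is curve-tameness.

\begin{theorem}[see Theorem~\ref{main-theo}]\label{main}
Let $X$ be a connected quasi-projective $\Z$-scheme and let $Y\to X$ be a tame Galois covering with group $G$. Then there exist a connected good pair $(\bar U,D)$, flat over $\Z$, and an immersion $X\to U=\bar U\sm D$ such that

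\smallskip
\begin{compactitem}
\item[\rm (i)] $\pi_1(U)\cong G$, and the universal covering $\tilde U\to U$ is classically tame,
\item[\rm (ii)] $Y\cong X\times_U\tilde U$,
\item[\rm (iii)] $D$ lies over finitely many prime numbers.
\end{compactitem}
\end{theorem}

The scheme $X$ may be a variety over a finite field. For curves, Grothendieck showed that tame coverings lift to characteristic zero \cite{sga1}. In higher dimension $X$ itself need not lift. By the theorem, each of its tame coverings is nevertheless cut out of the reduction of an unramified covering of a smooth projective variety over $\Q$.

Since the largest and the smallest notion coincide, there is no choice in the definition of tameness:

\begin{theorem}[see Theorem~\ref{unique-theo}]\label{main2}
On regular quasi-projective schemes over $\Z$, curve-tameness is the only property of \'etale coverings which is stable under base change and which is classical tameness for every good pair.
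\end{theorem}

The theorems do not provide a good compactification of $X$. The scheme $U$ has large dimension, and it necessarily depends on the covering (see the appendix).

\medskip
Our construction goes back to that of Godeaux and Serre \cite{Se}, in which one cuts a representation of $G$ by invariant hypersurfaces until no fixed points are left. The closest earlier result we know is the embedding theorem of Kresch \cite[Theorem~5.3]{Kr}. It places a quotient Deligne--Mumford stack with quasi-projective coarse space inside a smooth projective one, over a field of characteristic zero. Embeddings of tame stacks over more general bases are studied in \cite{BOW}.

Two difficulties arise over $\Z$. First, tame ramification over $\Z$ is vertical, whereas the fixed loci of tame actions on smooth schemes are horizontal. So $\bar U$ cannot in general be smooth over $\Z$ (see the appendix). We reduce to groups of prime order and let the representation degenerate, so that the horizontal fixed points move away from the closure of $Y$. Second, Poonen's Bertini theorem for regular schemes over $\Z$ \cite{Po} depends on the abc conjecture, and Autissier's theorem \cite{Au} requires an extension of the base which may be wildly ramified. We allow ordinary double points instead, and we enlarge the small residue fields by a tower of quadratic extensions, which we then remove by Weil restriction. At the end we apply Gabber's modification theorem \cite{ILO}.

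\section{The Key Lemma}

In this section $\O$ is the ring of integers of a number field $K$. A {\em fixed point} of an automorphism is a fixed geometric point, and an action is {\em free} if no element $g\neq1$ has a fixed point.

Let $W$ be flat and of finite type over $\O$. A finite set $\Sigma$ of primes of $\O$ defines log structures on $\Spec(\O)$ and on $W$, given by the functions invertible away from $\Sigma$. We call $W$ {\em log smooth} if, for all large $\Sigma$, the structure morphism is a log smooth morphism of fs log schemes. We need the following facts. For (i)--(iii) see \cite[Theorem 3.5]{Ka1}, \cite[4.1, 8.2, 11.6]{Ka2} and \cite[\S2]{Ni}; the scheme in (iii) underlies the product of fs log schemes. For (iv) see \cite[Theorem 5.10]{Ni} and \cite[Exp.~VIII, \S3.4]{ILO}.

\begin{proposition}\label{log}
\begin{compactitem}
\item[\rm (i)] Log smoothness is \'etale local on $W$ and passes to smooth $W$-schemes. A log smooth scheme is log regular, in particular normal.
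\item[\rm (ii)] For $0\ne m\in\O$, the spectrum of $\O[t_1,t_1',\dots,t_r,t_r']/(t_jt_j'-m)_{j}$ is log smooth. So is a regular flat $\O$-scheme whose closed fibres are supported on normal crossing divisors and have multiplicities prime to the characteristic.
\item[\rm (iii)] The normalization of a product over $\O$ of log smooth schemes is log smooth.
\item[\rm (iv)] Let $W$ be a noetherian log regular scheme with boundary $E$. There is a projective modification $W'\to W$, composed of log blow-ups and compatible with the automorphisms of $(W,E)$, such that $W'$ is regular and the preimage of $E$ is a NCD. It is an isomorphism wherever $W$ and $E$ are both regular, since the log structure has rank at most one there.
\end{compactitem}
\end{proposition}

For the rest of the section, $C=\langle\sigma\rangle$ is a group of prime order $q$. If $C$ acts on an $\O$-scheme $W$, we write $W^\circ$ for the largest open subscheme which is smooth over $\O$ and contains no fixed point of $\sigma$.

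\begin{definition}
Let $Y\in\Sch(\Z)$ be a scheme with a $C$-action. An {\em envelope of $Y$ over $\O$} is a projective, log smooth $\O$-scheme $W$ with an $\O$-linear $C$-action, together with an equivariant $\O$-morphism $Y\otimes\O\to W^\circ$, such that

\smallskip
\begin{compactitem}
\item[(a)] $\sigma$ has no fixed point of characteristic $q$ on $W$,
\item[(b)] the geometric generic fibre of $W$ is connected and simply connected,
\item[(c)] $W^\circ\to\Spec(\O)$ is surjective.
\end{compactitem}
\end{definition}

\begin{lemma}[Key Lemma]\label{key}
Let $C$ act on a projective $\Z$-scheme $\bar Y$, and assume that $\sigma$ has no fixed point of characteristic $q$. Let $Y\subset\bar Y$ be a nonempty $C$-stable open subscheme on which $C$ acts freely. Then $Y$ has an envelope over $\Z$.
\end{lemma}

Three lemmas prepare the proof. The first is well known, cf.\ \cite{Il}.

\begin{lemma}\label{node}
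Let $W$ be flat and of finite type over $\O$ with smooth generic fibre, and let $x$ be an ordinary double point of a fibre of odd characteristic. A canonical finite sequence of blow-ups in closed points over $x$ makes $W$ log smooth above $x$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at the prime below $x$. By \cite[Exp.~XV, 1.3.2]{sga7}, $W$ is given \'etale locally at $x$ by $Q(x_0,\dots,x_r)=b$, where $Q$ is a nondegenerate quadratic form and $b$ is a constant of valuation $a\geq1$. We have $a<\infty$ because the generic fibre is smooth. Blow up $x$.

If $a=1$, then $W$ is regular with parameters $x_i$. On the chart $x_i=x_0u_i$, the element $\pi$ is a unit times $x_0^2\,Q(1,u)$, and Proposition~\ref{log}\,(ii) applies.

If $a\geq2$, the chart $x_i=\pi x_i'$ has the equation $Q(x')=b/\pi^2$. The remaining points lie on charts of the form $\pi=x_0z$, $Q(1,u)=(b/\pi^2)z^2$, and satisfy $z=0$. There some partial derivative of $Q(1,u)$ is a unit, so the chart is smooth over the scheme $x_0z=\pi$. The first chart is smooth if $a=2$. For $a>2$ it has a single ordinary double point, the vertex of the exceptional quadric, and $a$ has dropped by $2$. We conclude by induction.
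\end{proof}

The second lemma is a qualitative form of Ekedahl's sieve \cite{Ek}, also known as strong approximation off a subset of codimension two, cf.\ \cite{CX}.

\begin{lemma}\label{sieve}
Let $B\subset\A^N_\O$ be closed, with $B_K$ of codimension at least $2$. Let $T$ be a finite set of primes, and let $a_\p\in k(\p)^N$ be given for $\p\in T$. Assume that $k(\p)^N\not\subset B$ for $\p\notin T$. Then there is an $a\in\O^N$ which reduces to $a_\p$ for $\p\in T$, and to a point outside $B$ for every $\p\notin T$.
\end{lemma}

\begin{proof}
The points of $\O^N$ with prescribed reductions at finitely many primes are Zariski dense in $\A^N_K$. Choose $a_0\notin B_K$ with the reductions $a_\p$. The set $T'$ of primes outside $T$ at which $a_0$ reduces into $B$ is finite. Choose $a_1\neq a_0$ with the reductions $a_\p$ on $T$, with reductions outside $B$ on $T'$, and not lying on the cone over $B_K$ with vertex $a_0$. The line $a(t)=a_0+t(a_1-a_0)$ misses $B_K$, so it meets $B$ over only finitely many primes. At each of these which is not in $T$, one of $a(0)$, $a(1)$ reduces to a point outside $B$. The Chinese remainder theorem now gives a suitable $t\in\O$.
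\end{proof}

\begin{lemma}\label{descent}
Let $K'|K$ be a quadratic extension which is unramified above $2q$, and let $\O'$ be its ring of integers. Let $W$ be an envelope of\/ $Y$ over $\O'$ which is smooth at the ramified primes. Then $Y$ has an envelope over $\O$. It can be chosen smooth at every prime $\p$ of $\O$ which is unramified in $K'$ and above which $W$ is smooth.
\end{lemma}

\begin{proof}
Let $\tau$ generate the Galois group, and let $P$ be the normalization of $W\times_{\O'}\tau^*W$. It is log smooth over $\O'$. Interchanging the factors gives a semilinear involution $\tau$ of $P$ which commutes with $C$. Let $F$ be its fixed scheme, let $\tilde P$ be the blow-up of $P$ along $F$, and put $W_1=\tilde P/\tau$. Over the unramified primes $F$ is empty and $W_1\otimes\O'=P$. This gives log smoothness over these primes, conditions (a) and (b), and the last assertion.

Localize at a ramified prime. As $2$ is invertible, $\O'=\O[\pi]$ with $\tau\pi=-\pi$, and $\pi^2$ is a uniformizer of $\O$. The scheme $P$ is smooth over $\O'$. Away from $F$, the quotient $W_1$ is \'etale locally isomorphic to $P$, hence log smooth over $\O$. The scheme $F$ is the diagonal of the special fibre. Near a point of $F$, take \'etale coordinates $x_i$ on the first factor and put $a_i=x_i+\tau x_i$ and $b_i=x_i-\tau x_i$. These are \'etale coordinates on $P$, and $F$ is defined by $\pi$ and the $b_i$.

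On the chart $b_i=\pi w_i$ of $\tilde P$, the quotient is smooth over $\O$ with coordinates $a_i,w_i$. On the chart $\pi=b_1v$, $b_i=b_1u_i$, it has coordinates $h=b_1^2$, $v$, $u_i$, $a_i$, subject to $hv^2=\pi^2$. The other charts are similar. So $W_1$ is log smooth by Proposition~\ref{log}\,(ii).

Let $V$ be the Weil restriction of $W^\circ$ from $\O'$ to $\O$. It is smooth and surjective over $\O$, and it receives an equivariant morphism from $Y\otimes\O$. It remains to construct an equivariant morphism $V\to W_1^\circ$. The canonical morphism
\[
V\otimes\O'\longrightarrow W^\circ\times_{\O'}\tau^*W^\circ\subset P
\]
commutes with $C$ and $\tau$. The ideal of $F$ is generated by the elements $\tau f-f$, so at a ramified prime it pulls back to the invertible ideal $(\pi)$. Hence the morphism lifts to $\tilde P$ and lands in the first chart there. Dividing by $\tau$, we obtain a morphism from $V$ to the smooth locus of $W_1$. Its image contains no fixed point of $\sigma$. This is clear at unramified primes. At a ramified prime, the image lies over the points $(w,w)\in F$ with $w\in W^\circ$.
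\end{proof}

\begin{proof}[Proof of the Key Lemma~\ref{key}.]
{\em First step:} A linear action.

\smallskip\noindent
Let $\nu:\bar Y\to\bar Y/C$ be the projection. Choose a line bundle $M$ on $\bar Y/C$ and sections $f_1,\dots,f_{n_0}$ of $\nu^*M$ which generate the coherent sheaf $\nu_*\nu^*M$. Let $n\geq n_0$, and put $f_i=0$ for $n_0<i\leq n$. Let $P=\Pe^{qn-1}_\Z$ be the projective space of $q\times n$ matrices, on which $C$ acts by permuting the rows cyclically. We have the equivariant morphism
\[
\varphi:\bar Y\longrightarrow P,\qquad y\longmapsto\big(f_i(\sigma^ky)\big)_{k,i}.
\]
If $y$ is not fixed, the $f_i$ span the functions on its orbit, so $\varphi(y)$ has rank $q$. The fixed points of $P$ have rank $1$. In characteristic $q$ they are the matrices with equal rows, and form a $\Pe^{n-1}$.

Let $R=\Z[1/q,\zeta]$, with $\zeta$ a primitive $q$-th root of unity. Over $R$ we replace the rows by linear combinations $z_j$, $j\in\Z/q$, with $\sigma z_j=\zeta^jz_j$. Let $\I_j$ be the ideal sheaf generated by the $n$ entries of $z_j$, and $H_j\subset P_R$ its zero scheme. A matrix of rank $q$ lies on no $H_j$.

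The fixed locus of $\bar Y$ is proper over $\Z$ and misses characteristic $q$, so it lies over finitely many primes different from $q$. Let $\I$ be the ideal of the schematic image of $\varphi$. It follows that there is an integer $m\geq1$, prime to $q$ and independent of $n$, with
\begin{equation}\label{m}
m\in\I+\I_j\quad\text{on $P_R$, for all $j$.}
\end{equation}

\medskip\noindent
{\em Second step:} A degeneration.

\smallskip\noindent
The ideal $\prod_j(\I_j+(m))$ descends to $P_{\Z[1/q]}$. It is trivial away from $m$, so it extends to a $C$-stable ideal on $P$ which is trivial in characteristic $q$. Let $\cP\to P$ be its blow-up. As $\varphi(Y)$ misses the center, $Y$ maps to $\cP$. Let $Y_1\subset\cP$ be the schematic image. It does not depend on $n$, because the scheme $\cP$ for $n_0$ is a closed subscheme of that for $n$.

Let $E$ be the blow-up of $\A^n_R$ in the ideal $(m,x_1,\dots,x_n)$. It is covered by the charts
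\[
\Spec\, R[w_1,\dots,w_n],\qquad x_i=mw_i,
\]
and, for $i=1,\dots,n$,
\[
\Spec\, R[t,t',u_k\ (k\neq i)]/(tt'-m),\qquad x_i=t,\quad x_k=tu_k.
\]
The non-smooth locus $N$ of $E$ is given by $t=t'=0$. A scalar $\zeta^a\ne1$ multiplies $w$ and $t$ by $\zeta^a$, multiplies $t'$ by $\zeta^{-a}$, and fixes $u$. So its fixed points are those of $N$ and of the section $w=0$.

Consider the open subset of $P_R$ on which a given entry of $z_{j_0}$ is invertible. Over it we have
\begin{equation}\label{chart}
\cP_R=\A^{n-1}_R\times\prod_{j\neq j_0}E .
\end{equation}
Indeed, $\cP_R$ is the schematic closure of the generic fibre in this product, and the product is flat over $R$. The element $\sigma$ acts trivially on $\A^{n-1}$ and by $\zeta^{j-j_0}$ on the $j$-th factor. The strict transform $H_j'$ of $H_j$ is given by $w=0$ in the $j$-th factor.

Let $k$ be an algebraically closed field. If $\mathrm{char}(k)\neq q$, choose $R\to k$ and put $\Phi_k=\bigcup_jH'_{j,k}$. If $\mathrm{char}(k)=q$, let $\Phi_k$ be the fixed locus of $\cP_k=P_k$. We claim that
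\begin{equation}\label{phi}
\dim\Phi_k\leq(q-1)n-1\qquad\text{and}\qquad \Phi_k\cap Y_{1,k}=\varnothing.
\end{equation}
The inequality is clear. The disjointness holds in characteristic $q$, where all points of $\varphi(\bar Y)$ have rank $q$. Over $R$, let $x_i$ be the coordinates of the $j$-th factor. By \eqref{m} we have locally $m\equiv\sum c_ix_i$ modulo $\I$. On the chart $x_i=mw_i$ the ideal $\I_j+(m)$ is generated by $m$. Hence $m$ is invertible on the part of $Y_R$ mapping to this chart, and $\sum c_iw_i=1$ there. This equation then holds on $Y_{1,R}$, which therefore misses $H_j'$.

\medskip\noindent
{\em Third step:} Strata.

\smallskip\noindent
For $x\in\cP_k\sm\Phi_k$, let $J(x)$ be the set of $j$ such that the $j$-th component of $x$ in \eqref{chart} lies in $N$. Equivalently, $x$ maps to a non-smooth point of the blow-up of $\I_j+(m)$, so $J(x)$ is independent of the chart. In characteristic $q$ put $J(x)=\varnothing$. We have $J(x)=\varnothing$ if $m\neq0$ in $k$, and also if $x$ comes from $Y$.

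The points with $J(x)=J$ form a smooth locally closed subscheme $S_J$, which we call a stratum. A nonempty stratum has dimension
\[
qn-1-\#J\ \geq\ qn-q.
\]
If $J\ne\varnothing$, then near a point of $S_J$ there is a smooth morphism
\begin{equation}\label{model}
\cP_R\longrightarrow\Spec\,R[t_j,t_j'\ (j\in J)]/(t_jt_j'-m)_{j\in J},
\end{equation}
and $S_J$ is its fibre over the origin.

Choose a closed immersion $\cP/C\subset\Pe^r_\Z$, and let $\rho:\cP\to\Pe^r_\Z$ be the resulting morphism. We claim that the restriction of $\rho$ to each stratum is unramified. At a point which is not fixed, $\cP\to\cP/C$ is \'etale. At a fixed point outside $\Phi_k$, the order $q$ is invertible and all components in $E$ lie in $N$. Hence $C$ acts trivially on the stratum near this point, and by averaging every function on the stratum extends to an invariant function. This proves the claim.

Since $Y_1$ has fixed points only where $q$ is invertible, $X_1:=Y_1/C$ is a closed subscheme of $\cP/C$. Let $e$ bound the dimensions of the tangent spaces of its geometric fibres. This number does not depend on $n$, and we now fix
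\[
n\geq\max(n_0,\,2e+q+2),\qquad c=(q-1)n+1 .
\]

\medskip\noindent
{\em Fourth step:} Bertini's theorem in the fibres.

\smallskip\noindent
The counting below is the usual one for hypersurfaces containing a given subscheme, cf.\ \cite{KA}. Let the homogeneous ideal of $X_1\subset\Pe^r_\Z$ be generated in degrees $\leq d-2$, and let $\Lambda$ be its part of degree $d$. At a point $y\in\Pe^r(k)$ outside $X_1$, the elements of $\Lambda\otimes k$ have arbitrary $2$-jets. At a point $y\in X_1(k)$, their differentials fill the annihilator of $T_yX_{1,k}$.

Let $\mathcal A$ be the affine space over $\Z$ attached to the free module $\Lambda^c$. A point $s$ of $\mathcal A$ consists of $c$ forms. Let $V(s)$ be the zero scheme of their pull-backs under $\rho$. It is $C$-stable and contains the corresponding base change of $Y_1$.

We call $s\in\mathcal A(k)$ {\em transversal} if $V(s)$ misses $\Phi_k$ and, at each $x\in V(s)$, the differential $ds:T_xS_{J(x)}\to k^c$ is surjective. If $2qm\neq0$ in $k$, we call $s$ {\em nodal} if $V(s)$ misses $\Phi_k$ and every $x\in V(s)$ at which $ds$ is not surjective is an ordinary double point outside $Y_1$. Here an ordinary double point is a point at which $ds$ has rank $c-1$ and the Hessian on $\ker(ds)$, with values in $\mathrm{coker}(ds)$, is nondegenerate.

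\medskip\noindent
{\bf Claim:} {\it The non-transversal points lie in a proper closed subset of $\mathcal A_k$. If $2qm\neq0$ in $k$, the non-nodal points lie in a closed subset of codimension at least $2$.}

\smallskip\noindent
{\it Proof of the Claim:} There are three kinds of points $x\in\cP(k)$. Note that $\rho(x)\in X_1$ only if $x\in Y_1$.

If $x\in\Phi_k$, then $s(x)=0$ imposes $c$ independent conditions, by the second half of \eqref{phi}. By the first half, $c\geq\dim\Phi_k+2$.

Let $x\in Y_1$, and let $S$ be its stratum. As $\rho|_S$ is unramified, $ds$ ranges over all linear maps $T_xS\to k^c$ vanishing on a certain subspace of dimension $\leq e$. The non-surjective ones have codimension at least
\[
(qn-q-e)-c+1=n-q-e\geq e+2\geq\dim Y_{1,k}+2.
\]

Let $x$ be any other point, and let $S$ be its stratum. Then $s|_S$ has an arbitrary $2$-jet at $x$. The jets with $s(x)=0$ and $ds$ not surjective form an irreducible set of codimension $c+(\dim S-c+1)=\dim S+1$. If $2qm\ne0$, the ordinary double points form a nonempty open part of this set, and the rest has codimension at least $\dim S+2$.

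Letting $x$ vary in each case proves the claim.

\medskip\noindent
{\em Last step:} Choice of the equations.

\smallskip\noindent
Over $\Z[1/2qm]$ the non-transversal points form a closed subset of $\mathcal A$, and the non-nodal points form a constructible subset of it. Let $B$ be the closure of the latter in $\mathcal A$. By the claim, $B_\Q$ has codimension at least $2$. Moreover there is a finite set $T_0$ of primes, containing the divisors of $2qm$, such that $\mathcal A(\F_\ell)$ contains a transversal point for all $\ell\notin T_0$. Such a point lies outside $B$. For $\ell\in T_0$ there is a transversal point over every sufficiently large finite field of characteristic $\ell$.

By weak approximation there is a tower of quadratic extensions $\Q=K_0\subset K_1\subset\cdots$ with the following properties. The primes of $K_i$ above $T_0$ are inert in $K_{i+1}$, and those above a prime number ramified in $K_i$ are unramified in $K_{i+1}$. Take $K=K_h$ with $h$ so large that a transversal point exists over every residue field of $\O=\O_K$. Let $T$ consist of the primes of $K$ above $T_0$ and above the ramified prime numbers. By Lemma~\ref{sieve} there is an $s\in\mathcal A(\O)$ whose reduction is transversal at the primes in $T$ and nodal at all others.

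Consider $V(s)\subset\cP_\O$. At the primes in $T$ not dividing $m$ it is smooth. These include the primes above $q$, so the generic fibre is smooth too. It is a complete intersection of dimension $n-2\geq2$ in projective space, hence geometrically connected and simply connected \cite[Exp.~XII, 3.5]{sga2}.

At a point $x$ above a divisor of $m$, the scheme $V(s)$ is smooth if $J(x)=\varnothing$. Otherwise, by the Jacobian criterion, the base change of \eqref{model} to $\O$ remains smooth on $V(s)$. So $V(s)$ is log smooth at the primes in $T$. At the other primes it is flat with finitely many ordinary double points in all. Applying Lemma~\ref{node} to them, we obtain a projective log smooth $\O$-scheme $W$ with a $C$-action.

Condition (a) holds because $V(s)$ misses $\Phi_k$, and (b) has been checked. A point of $V(s)$ with $J(x)=\varnothing$ which is not a double point belongs to $W^\circ$. The image of $Y\otimes\O$ consists of such points. Every fibre contains such points, since it has dimension $n-2$ and meets the other strata in smaller dimension. Thus $W$ is an envelope of $Y$ over $\O$.

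It is smooth above all prime numbers ramified in $K$. Each of these ramifies in only one step of the tower, and none divides $2q$. Applying Lemma~\ref{descent} to $K_h|K_{h-1},\dots,K_1|K_0$ in turn, we arrive at an envelope over $\Z$.
\end{proof}

\section{Valuations and fixed points}\label{valsec}

We use the definition of \cite{HS,HT,AHLS}.

\begin{definition}
An \'etale covering $Y\to X$ in $\Sch(\Z)$ is {\em tame} if, for every $y\in Y$ with image $x\in X$, every valuation of $k(x)$ is tamely ramified in $k(y)$.
\end{definition}

For a Galois extension, tame ramification means that the inertia groups have order prime to the residue characteristic. Tameness is stable under base change and under passage to the Galois closure, and it is Zariski local on $X$. We quote the following result of H\"ubner and Temkin \cite{HT}, which builds on \cite[Theorem~4.4]{KS}. It is needed only to express our results in terms of curves.

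\begin{proposition}\label{HT}
An \'etale covering of a regular scheme in $\Sch(\Z)$ is tame if and only if it is curve-tame.
\end{proposition}

We say that a finite group $G$ acts {\em tamely} on a scheme $W$ if the stabilizer of each geometric point has order prime to the characteristic of the point. Suppose that this holds and that $W$ is projective over $\Z$. Let $\tilde U\subset W$ be a $G$-stable open subscheme on which $G$ acts freely. Then $\tilde U\to\tilde U/G$ is tame, because the inertia group of a valuation fixes a geometric point above its center on $W$.

The next lemma is a converse. It is a compactness argument on a Riemann--Zariski space \cite{Te}, of the kind used in \cite[\S2]{KaSa} and \cite{HT}. We include the proof, since we need a projective compactification and allow singular schemes.

\begin{lemma}\label{compact}
Let $Y\to X$ be a tame $G$-torsor, with $X$ quasi-projective over $\Z$. Let $C=\langle\sigma\rangle\subset G$ have prime order $q$. Then $Y$ has a $C$-equivariant projective compactification on which $\sigma$ has no fixed point of characteristic $q$.
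\end{lemma}

\begin{proof}
We consider $C$-equivariant projective compactifications in which $Y$ is schematically dense. To obtain one, take an immersion $\iota:Y\to\Pe^N_\Z$ and the closure of the image of $(\iota\sigma^k)_k$ in $(\Pe^N)^q$. Blowing up its boundary gives a compactification $\bar Y_0$ whose boundary is a $C$-stable effective Cartier divisor. The compactifications $\bar Y_i$ dominating $\bar Y_0$ form a cofiltered system.

Let $F_i\subset\bar Y_i$ be the fixed locus of $\sigma$ in characteristic $q$, and assume that no $F_i$ is empty. By compactness of the constructible topology there is a compatible system of points $y_i\in F_i$. The group $C$ acts on the local ring
\[
A=\varinjlim\O_{\bar Y_i,y_i},
\]
and trivially on its residue field, which has characteristic $q$. Let $t$ be an equation of the boundary at $y_0$. It is neither a unit nor a zero divisor in $A$.

Every finitely generated ideal of $A$ containing a power of $t$ is principal. Indeed, it comes from a coherent ideal on some $\bar Y_i$ which is trivial on $Y$, and we may blow up the product of the conjugates of this ideal. Put $\p=\bigcap_nt^nA$. If $a\notin t^nA$, then the principal ideal $(a,t^n)$ is generated by $a$. Hence the elements outside $\p$ are exactly the divisors of powers of $t$. It follows that $\p$ is prime, and that of any two elements outside $\p$ one divides the other. So $A/\p$ is a valuation ring.

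As $t\notin\p$, the prime $\p$ defines a point $y\in Y$ with $A_\p=\O_{Y,y}$. Since $\sigma\p=\p$, the element $\sigma$ lies in the decomposition group of $y$, which is the Galois group of $k(y)|k(x)$. It preserves the valuation ring $A/\p$ of $k(y)$ and acts trivially on its residue field. So the inertia group of this valuation contains an element whose order is the residue characteristic. This contradicts tameness.
\end{proof}

\section{Induced tameness}

We use Gabber's modification theorem in the following form.

\begin{proposition}\label{gabber}
Let a finite group $G$ act tamely and generically freely on a regular projective $\Z$-scheme $W$, and let $\tilde U\subset W$ be the largest open subscheme on which it acts freely. Then there is a good pair $(\bar U,D)$ with $\bar U\sm D=\tilde U/G$.
\end{proposition}

\begin{proof}
Apply \cite[Exp.~VIII, Theorems 1.1 and 5.6.1]{ILO} to $W$ with the trivial log structure. We obtain an equivariant projective modification $W'\to W$, which is an isomorphism over $\tilde U$, such that $W'$ is log regular with boundary $W'\sm\tilde U$ and $G$ acts very tamely on it. By \cite[Exp.~VI, Theorem 3.2]{ILO}, the quotient $W'/G$ is log regular, and its boundary is the complement of $\tilde U/G$. Now use Proposition~\ref{log}\,(iv).
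\end{proof}

\begin{theorem}\label{main-theo}
Let $X$ be a nonempty quasi-projective $\Z$-scheme, $G$ a finite group and $Y\to X$ a tame $G$-torsor. Then there exist a good pair $(\bar U,D)$ with $\bar U$ flat over $\Z$, a $G$-torsor $\tilde U\to U=\bar U\sm D$ and an immersion $X\to U$ such that

\smallskip
\begin{compactitem}
\item[\rm (i)] $\tilde U$ is connected and simply connected, and $\tilde U\to U$ is classically tame,
\item[\rm (ii)] $Y\cong X\times_U\tilde U$ as $G$-torsors,
\item[\rm (iii)] $D$ lies over finitely many prime numbers.
\end{compactitem}
\end{theorem}

\begin{proof}
Let $C\subset G$ be a subgroup of prime order. By Lemma~\ref{compact} and the Key Lemma~\ref{key}, the $C$-scheme $Y$ has an envelope $\varphi_C:Y\to W_C^\circ\subset W_C$ over $\Z$. Consider the coinduced scheme
\[
I(W_C)=\{f:G\to W_C\mid f(cg)=cf(g)\text{ for all }c\in C\}\ \cong\ W_C^{[G:C]},
\]
with the action $(hf)(g)=f(gh)$. Evaluation at $1$ is a $C$-equivariant morphism $I(W_C)\to W_C$. The rule $y\mapsto(g\mapsto\varphi_C(gy))$ defines a $G$-equivariant morphism $Y\to I(W_C^\circ)$.

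Choose an immersion $X\to\Pe^N_\Z$ and let $G$ act trivially on $\Pe^N_\Z$. Put
\[
V=\Pe^N_\Z\times\prod_CI(W_C^\circ)\ \subset\ \Pe^N_\Z\times\prod_CI(W_C),
\]
where $C$ runs through all subgroups of prime order. The scheme $V$ is smooth and surjective over $\Z$, and it receives an equivariant morphism from $Y$. The normalization of the right hand side is log smooth. By Proposition~\ref{log}\,(iv) it has an equivariant regular projective modification $W$ which is an isomorphism over $V$. The scheme $W$ is flat over $\Z$. Its geometric generic fibre is a product of connected, simply connected projective varieties, so it is connected and simply connected.

Let $\sigma\in G$ have prime order $q$, and put $C=\langle\sigma\rangle$. If $\sigma$ fixes a geometric point of $W$, it fixes the image of this point in $W_C$. Hence the point is not of characteristic $q$ and does not lie in $V$. By Cauchy's theorem, $G$ acts tamely on $W$ and freely on $V$. Being proper over $\Z$, the fixed locus of $\sigma$ lies over finitely many primes.

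Let $\tilde U\supset V$ be the free locus, put $U=\tilde U/G$, and take $(\bar U,D)$ from Proposition~\ref{gabber}. The torsor $\tilde U\to U$ is tame by the remark preceding Lemma~\ref{compact}. In particular it is classically tame. Since $\tilde U_\Q=W_\Q$ is proper, (iii) holds. The equivariant morphism $Y\to\tilde U$ induces a morphism $X\to U$, which is an immersion because its composite with $U\to\Pe^N_\Z$ is one. A morphism of torsors is an isomorphism, so (ii) holds.

It remains to show that the connected regular scheme $\tilde U$ is simply connected. Let $\tilde U'\to\tilde U$ be a connected \'etale covering. As $W_{\bar\Q}$ is simply connected, $\tilde U'_\Q=W_\Q\otimes K$ for a number field $K$. Over the smooth scheme $V$, the normal scheme $\tilde U'$ is therefore $V\otimes\O_K$. This is \'etale over $V$, and $V$ is faithfully flat over $\Z$. So $\O_K$ is \'etale over $\Z$, and $K=\Q$ by Minkowski's theorem.
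\end{proof}

\section{Uniqueness of tameness}

\begin{theorem}\label{unique-theo}
Let $\mathcal T$ be a class of \'etale coverings of regular schemes in $\Sch(\Z)$, closed under isomorphism, with the following properties.

\smallskip
\begin{compactitem}
\item[\rm (a)] $\mathcal T$ is stable under base change along morphisms of regular schemes.
\item[\rm (b)] For every good pair $(\bar U,D)$, an \'etale covering of\/ $\bar U\sm D$ belongs to $\mathcal T$ if and only if it is classically tame.
\end{compactitem}

\smallskip\noindent
Then an \'etale covering of a regular quasi-projective scheme belongs to $\mathcal T$ if and only if it is curve-tame. This holds for all regular schemes in $\Sch(\Z)$ if, in addition,

\smallskip
\begin{compactitem}
\item[\rm (c)] a covering of $X$ belongs to $\mathcal T$ whenever its restrictions to the members of an open cover of $X$ do.
\end{compactitem}

\smallskip\noindent
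The class of curve-tame coverings satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{theorem}

\begin{proof}
Every regular curve is the complement of $D$ in a good pair. So (a) and (b) imply that the members of $\mathcal T$ are curve-tame.

Conversely, let $Y\to X$ be curve-tame, with $X$ regular and quasi-projective. Suppose first that $X$ is connected. By Proposition~\ref{HT}, the Galois closure $Y'\to X$ is tame. Let $G$ be its group, and write $Y=Y'\times^GF$ for a finite $G$-set $F$. With the notation of Theorem~\ref{main-theo}, $Y$ is the base change of the classically tame covering $\tilde U\times^GF\to U$. If $X$ is not connected, we take the disjoint union of the good pairs obtained from its components. In both cases $Y\to X$ belongs to $\mathcal T$ by (b) and (a). Under (c), the general case follows by covering $X$ with affine open subschemes.

Finally, curve-tameness satisfies (a) by definition, (b) by \cite[Theorem~4.4]{KS}, and (c) by Proposition~\ref{HT}.
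\end{proof}

\appendix

\section{Examples}

Both examples rest on the following observation. Let $(\bar U,D)$ be a good pair and let $U'\to U=\bar U\sm D$ be a classically tame double covering. By Abhyankar's lemma its inertia groups have order prime to the residue characteristics, see \cite[Theorem~5.4]{KS}. A horizontal component of $D$ contains points of characteristic $2$, so $U'\to U$ is unramified along it. By purity of the branch locus, the covering extends to an \'etale covering of the complement of the vertical components of $D$.

\bigskip\noindent
{\bf Example 1:} {\em The scheme $\bar U$ in Theorem~\ref{main} cannot in general be chosen smooth over $\Z$, even for a curve and a group of order $2$.}

\medskip
Let $p$ be odd, let $X=\Spec(\F_p[x,x^{-1}])$, and let $Y\to X$ be the tame covering $y^2=x$. Suppose that it is the base change of $U'\to U$ along $f:X\to U$, and that $\bar U$ is smooth over $\Z$. Extend $f$ to $\Pe^1_{\F_p}\to\bar U$. A vertical component of $D$ is a connected component of a fibre. It cannot meet $f(\Pe^1)$, which is connected and not contained in $D$. Hence $Y$ extends to an \'etale covering of $\Pe^1_{\F_p}$. This is false, since $Y$ ramifies at $0$ and $\infty$.

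\bigskip\noindent
{\bf Example 2:} {\em No single classically tame covering induces all tame coverings with group $\Z/2$, even in dimension one.}

\medskip
Let $U'\to U$ be as above. Choose a prime $\ell\equiv1\bmod4$ over which $D$ has no vertical component. The field $\Q(\sqrt\ell)$ defines a tame double covering of $X=\Spec(\Z[1/\ell])$ which is ramified at $\ell$. Every morphism $X\to U$ extends to a morphism $\Spec(\Z)\to\bar U$, so the base change of $U'$ along it is unramified at $\ell$. Hence our covering is not a base change of $U'\to U$.

\end{document}
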